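\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\tb}{\tan\beta}
\newcommand{\re}{\mathrm{Re}}

\title{Higgs Physics beyond the $h$MSSM:\\ bounds on the couplings from the lifetime of the vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $h$MSSM, the measured Higgs mass fixes the couplings of the observed Higgs boson in terms of $M_A$ and $\tb$. The approach neglects stop corrections that can cancel the predicted deviation from the Standard Model altogether. These corrections are shown here to be bounded if the electroweak vacuum is long-lived, whatever the values and phases of $\mu$ and $A_t$. The calculation is analytic and of leading order, with one-loop top and stop corrections to the Higgs masses and a tree-level tunnelling action. It replaces the $h$MSSM prediction for the ratio $c_\tau/c_V$ by a two-sided inequality. For stops above 1 TeV and $M_A\le0.6\,m_{\tilde t_1}$, alignment without decoupling is excluded for $2\le\tb\le13$ if the stop masses are within a factor of two, and for $2\le\tb\le8$ if they are within a factor of ten. Lower limits on $M_A$ that do not rely on a benchmark scenario follow.
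\end{abstract}

\section{Introduction}

The scalar particle found at the LHC in 2012 \cite{discovery} has a mass of 125 GeV, and its main couplings agree with the Standard Model (SM) at the level of five to ten percent \cite{ATLAS,CMS,Anatomy}. In the minimal supersymmetric Standard Model (MSSM), these two facts are linked. The mass calls for a large radiative correction. If one assumes that this correction sits in a single entry $\Delta{\cal M}^2_{22}$ of the CP--even mass matrix, it can be traded for $M_h$, and the couplings then depend only on the pseudoscalar mass $M_A$ and on $\tb$. This is the $h$MSSM \cite{hMSSM}. It is the basis of the limit $M_A\gtrsim200$--350 GeV given in Djouadi's 2015 lectures \cite{source}, and it is still used to interpret the data \cite{CMS}. Its present status is reviewed in Ref.~\cite{Anatomy}.

The accuracy of the approach has been tested numerically \cite{hMSSM,tests}, and the couplings of the full model have been explored in large scans \cite{scans}. There is a well-known case in which it fails. The neglected entries grow with the higgsino mass $\mu$, and they can make the Higgs couplings exactly SM--like even for a light $A$ boson. This is alignment without decoupling \cite{CLSW,CHLSW,HHS}. Because of it, a limit on $M_A$ obtained from the couplings in the $h$MSSM does not carry over to the MSSM.

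There are indications that this exception is restricted by the charge and colour breaking minima of the scalar potential \cite{CLM,KLS,BM}. Carena et al.\ remarked that alignment is not easily obtained for $\tb<10$ \cite{CHLSW}, and an approximate metastability condition was imposed on aligned scenarios in Ref.~\cite{Freese}. In the work closest to ours, Hollik, Weiglein and Wittbrodt \cite{HWW} found numerically that the alignment benchmark of Ref.~\cite{bench} has a short-lived vacuum, and concluded that the two requirements are in tension. Vacuum stability has also been used to limit other indirect effects of new particles \cite{other}. To our knowledge, however, no general bound on the error of the $h$MSSM has been derived from it.

In this paper we derive such a bound. For the reduced couplings of $h$ to $\tau$ leptons and to $W/Z$ bosons, and in the CP--conserving case, its lower half reads
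\begin{equation}
\frac{c_\tau}{c_V}-1\ \ge\ \frac{M_h^2-M_Z^2\cos2\beta-E}{M_A^2-M_h^2+2M_Z^2\cos^2\beta}\,,\qquad
E=\frac{3m_t^4}{4\pi^2v^2}\,C\,(\tb+\cot\beta)\,,
\label{intro}
\end{equation}
whenever the numerator is positive. The $h$MSSM is the equality with $E=0$. The number $C$ does not depend on $\mu$ or on the trilinear coupling $A_t$, and lies between 2.7 and 4.4 for the spectra of Table~\ref{tab:C}. We first obtain the exact one-loop remainder of the $h$MSSM in section 2. We then derive necessary conditions for a long-lived vacuum in section 3, and combine the two in section 4. All numbers are evaluations of the formulae displayed; no scan is involved.

\section{Implications from the Higgs mass value}

\subsection{The Higgs masses and couplings in the MSSM}

We write $s=\sin\beta$ and $c=\cos\beta$. Leaving out the Goldstone boson, the neutral Higgs fields are
\begin{equation}
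\phi_1=H_d^{0*}=\frac{c(v+\sigma)+s\zeta}{\sqrt2}\,,\qquad
\phi_2=H_u^0=\frac{s(v+\sigma)-c\zeta}{\sqrt2}\,,
\end{equation}
where $\sigma$ is real and has SM couplings, and $\zeta=\zeta_1+i\zeta_2$. Up to a constant, the tree-level potential is a Hermitian form in $\phi_{1,2}$ plus $G\Delta^2$, with
\begin{equation}
G=\frac{g^2+g'^2}{8}=\frac{M_Z^2}{2v^2}\,,\qquad
\Delta=|\phi_1|^2-|\phi_2|^2-\tfrac12v^2\cos2\beta\,.
\end{equation}
The stop mass matrix has diagonal entries $m_L^2,m_R^2$ and an off-diagonal entry of modulus $m_t|X_t|$. Here $m_t=h_tvs/\sqrt2$ and $X_t=A_t-\mu^*\cot\beta$, and both $\mu$ and $A_t$ may be complex. We denote the stop masses by $m_1\le m_2$ and define
\begin{equation}
M^2=\tfrac12(m_1^2+m_2^2)\,,\qquad R=m_2/m_1=e^u\,,\qquad\text{so that}\quad m_1^2=M^2(1-\tanh u)\,.
\end{equation}

We use the one-loop top and stop effective potential \cite{oneloop}, neglecting gauge couplings in the field dependence of the stop masses. No expansion in $m_t/M$ or in the stop splitting is made. The potential depends on the Higgs fields only through the two Hermitian forms $p=h_t^2|\phi_2|^2$ and $q=h_t^2|A_t\phi_2-\mu^*\phi_1|^2$. Before renormalisation it is
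\begin{equation}
V_1=\frac{3}{16\pi^2}\int_0^\infty\! z\,dz\,\ln\frac{P}{(z+p)^2}\,,\qquad
P=(z+m_L^2+p-m_t^2)(z+m_R^2+p-m_t^2)-q\,.
\end{equation}
In the vacuum, $P=(z+m_1^2)(z+m_2^2)$. The second derivatives are finite. In units of $3/16\pi^2$ they are $\partial_p^2V_1=\ln(m_1^2m_2^2/m_t^4)$, $\partial_p\partial_qV_1=a$ and $\partial_q^2V_1=-b$, where
\begin{align}
a&=\int_0^\infty\!\frac{z\,\partial_zP}{P^2}\,dz=\int_0^\infty\!\frac{dz}{P}=\frac{\hat a}{M^2}\,, & \hat a&=u\coth u\,,\nonumber\\
b&=\int_0^\infty\!\frac{z\,dz}{P^2}=\frac{\hat b}{M^4}\,, & \hat b&=\tfrac12(u\coth u-1)\coth^2u\,.
\label{ab}
\end{align}
For degenerate stops, $\hat a=1$ and $\hat b=1/6$.

Expand $V_1$ about the vacuum values of $p$ and $q$. The first-order terms add to the tree-level Hermitian form. Stationarity makes the vacuum a null vector of the resulting form, which is therefore $M_A^2|s\phi_1-c\phi_2|^2=\frac12M_A^2|\zeta|^2$. This defines $M_A$, which is the pseudoscalar mass when CP is conserved. For the second-order terms, we introduce
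\begin{equation}
\xi=\mu X_t=\xi_1+i\xi_2\,,\qquad \eta=\sigma-\zeta_1\cot\beta\,,\qquad \psi=\frac{\re(\xi^*\zeta)}{s^2}\,,\qquad \kappa=\frac{3m_t^4}{4\pi^2v^2}\,.
\end{equation}
To first order in the fluctuations, one has $\delta p=2m_t^2\eta/v$, $\delta q=2m_t^2(|X_t|^2\eta-\psi)/v$ and $\Delta=v(\sigma\cos2\beta+\zeta_1\sin2\beta)$. The mass term of the three neutral bosons is thus $\frac12Q$, with
\begin{equation}
Q=M_A^2|\zeta|^2+M_Z^2(\sigma\cos2\beta+\zeta_1\sin2\beta)^2+\delta\,\eta^2
-2\kappa(a-b|X_t|^2)\,\eta\psi-\kappa b\,\psi^2
\label{Q}
\end{equation}
and $\delta=\kappa[\ln(m_1^2m_2^2/m_t^4)+2a|X_t|^2-b|X_t|^4]$. The $h$MSSM keeps the first three terms.

\subsection{The $h$MSSM and its remainder}

Let the observed state $h$ be the eigenvector $(\sigma,\zeta)=c_V(1,\rho\cot\beta)$ of $Q$ with eigenvalue $M_h^2$, where $\rho=\rho_1+i\rho_2$. Its reduced $\tau$ coupling is $c_\tau=\sigma+\zeta\tb$, the imaginary part being the pseudoscalar component. Hence
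\begin{equation}
c_\tau/c_V=1+\rho\,,\qquad D_{\tau\tau}=|1+\rho|^2\,.
\end{equation}
Here $D_{\tau\tau}$ is the ratio of the $h\to\tau\tau$ and $h\to VV$ widths normalised to the SM. It is free of the uncertainties on the production rate and on the total width \cite{ratios}. When CP is conserved, $\rho=-\tb\cot(\beta-\alpha)$, with $\alpha$ the CP--even mixing angle.

To eliminate $\delta$, we project the eigenvalue equation on the vectors $w=(1,\tb)$ and $w'=(0,i\tb)$, which both have $\eta=0$. Let $Q'$ be the bilinear form of $Q-M_h^2(\sigma^2+|\zeta|^2)$, and define
\begin{gather}
N=M_h^2-M_Z^2\cos2\beta\,,\qquad D'=M_A^2-M_h^2\,,\qquad D=D'+2M_Z^2c^2\,,\nonumber\\
\theta=\frac{\kappa(a-b|X_t|^2)}{sc}\,,\qquad \nu=\frac{\kappa b}{s^4}\,.
\end{gather}
For any vector $y=(1,\rho\cot\beta)$, for which $\eta=1-\rho_1\cot^2\beta$, eq.~(\ref{Q}) gives
\begin{equation}
Q'(w,y)=D\rho_1-N-\xi_1\Lambda\,,\qquad Q'(w',y)=D'\rho_2-\xi_2\Lambda\,,\qquad
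\Lambda=\theta\eta+\nu(\xi_1\rho_1+\xi_2\rho_2)\,.
\label{proj}
\end{equation}
Both expressions vanish for the state $h$. Eliminating $\rho_2$, we obtain
\begin{equation}
(D-f)\,\rho_1=N+e\,\eta\,,\qquad
e=\frac{\theta\xi_1}{1-\nu\xi_2^2/D'}\,,\qquad f=\frac{\nu\xi_1^2}{1-\nu\xi_2^2/D'}\,.
\label{exact}
\end{equation}
When CP is conserved, $\xi_2=\rho_2=0$ and the denominators are absent.

For $e=f=0$ one recovers the $h$MSSM, in the form $\rho=N/D$. For $\rho=0$ one finds the alignment condition $N=-\theta\xi_1$. For degenerate stops and real parameters, this agrees with eq.~(16) of Ref.~\cite{HHS}. Since $\delta$ has dropped out, eq.~(\ref{exact}) is unaffected by any further correction to $\Delta{\cal M}_{22}^2$, whatever its order or origin. The error of the $h$MSSM is thus controlled by $|\theta\xi|$ and $\nu|\xi|^2$. At fixed stop masses and $X_t$, both grow without limit with $|\mu|$, so another condition is needed.

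\section{Implications from the lifetime of the vacuum}

\subsection{The scalar potential and the bounce action}

As in Ref.~\cite{HWW}, we compute tunnelling from the tree-level potential, written in terms of $v$, $\tb$ and $M_A$, with couplings taken at the stop scale. We keep $\phi_{1,2}$ and one colour component $q_{L,R}$ of each stop field. With the vacuum energy set to zero,
\begin{align}
V={}&M_A^2|s\phi_1-c\phi_2|^2+m_L^2|q_L|^2+m_R^2|q_R|^2+(h_t^2|\phi_2|^2-m_t^2)(|q_L|^2+|q_R|^2)\nonumber\\
&+h_t^2|q_Lq_R|^2+2h_t\,\re\big[(A_t\phi_2-\mu^*\phi_1)q_Lq_R\big]+\tfrac16g_s^2(|q_L|^2-|q_R|^2)^2\nonumber\\
&+\tfrac18g^2(\Delta+|q_L|^2)^2+\tfrac18g'^2\big(\Delta-\tfrac13|q_L|^2+\tfrac43|q_R|^2\big)^2\,.
\label{V}
\end{align}
The decay rate is proportional to $e^{-S}$, where $S$ is the least bounce action \cite{Coleman}. A vacuum with $S<390$ is short-lived \cite{HWW}. We therefore require a local minimum with $S\ge S_0=390$, which includes the case of absolute stability.

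We use the following result \cite{CGM}. Let $T=\int d^4x\sum|\partial\Phi|^2$ and $U=\int d^4x\,V$ for fields $\Phi$ that tend to the vacuum at infinity. Suppose that the polynomial $V$ is non-negative near the vacuum and negative somewhere, and that its quartic part is non-negative. Then the least-action bounce is, up to a dilatation, the minimiser of $T$ at fixed $U<0$. The ratio $T^2/U$ is invariant under dilatations, and $T=-2U$ on a solution. Hence
\begin{equation}
S\le \frac{T^2}{4|U|}\qquad\text{for every configuration with }U<0\,.
\label{var}
\end{equation}
Trial configurations have been used to bound $S$ from above in, e.g., Ref.~\cite{Dasgupta}. Additional fields, curved paths or better profiles can only lower the action, so they cannot invalidate the conditions below.

Consider the two straight paths
\begin{equation}
\phi_i=\langle\phi_i\rangle\pm n_i\chi\,,\qquad q_L=\pm e^{i\vartheta}\alpha_L\chi\,,\qquad q_R=\alpha_R\chi\,,
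\end{equation}
with correlated signs, complex $n_{1,2}$ and positive $\alpha_{L,R}$. Set $Y=A_tn_2-\mu^*n_1$ and choose $\vartheta$ such that $Ye^{i\vartheta}=-|Y|$. Both paths have the kinetic term $Z(\partial\chi)^2$. In the mean of their two potentials, all terms odd in the sign cancel. What remains is exactly $\bar V=a_2\chi^2-a_3\chi^3+a_4\chi^4$, where
\begin{align}
Z&=|n_1|^2+|n_2|^2+\alpha_L^2+\alpha_R^2\,,\nonumber\\
a_2&=\alpha_L^2m_L^2+\alpha_R^2m_R^2+M_A^2|sn_1-cn_2|^2+M_Z^2[\re(cn_1-sn_2)]^2\,,\nonumber\\
a_3&=2h_t\alpha_L\alpha_R|Y|\,,\nonumber\\
a_4&=h_t^2\big[|n_2|^2(\alpha_L^2+\alpha_R^2)+\alpha_L^2\alpha_R^2\big]+\tfrac16g_s^2(\alpha_L^2-\alpha_R^2)^2+\tfrac18g^2d_2^2+\tfrac18g'^2d_1^2\,,
\end{align}
with $d_2=|n_1|^2-|n_2|^2+\alpha_L^2$ and $d_1=|n_1|^2-|n_2|^2+\frac13(4\alpha_R^2-\alpha_L^2)$. For any profile $\chi(x)$, one of the two paths has $U\le\bar U\equiv\int d^4x\,\bar V$. We may therefore use $\bar U$ in eq.~(\ref{var}) whenever it is negative, and no expansion in $v/M$ is needed.

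For the Gaussian $\chi=\chi_0e^{-x^2/2}$, whose width is immaterial, one has
\begin{equation}
T=2\pi^2Z\chi_0^2\,,\qquad
\bar U=4\pi^2\Big(\frac{a_2\chi_0^2}{4}-\frac{a_3\chi_0^3}{9}+\frac{a_4\chi_0^4}{16}\Big)\,.
\end{equation}
The choice $\chi_0=9a_2/(2a_3)$ gives $S\le4\pi^2Z^2/[16a_3^2/(81a_2)-a_4]$ if the denominator is positive. Whether it is positive or not, a long-lived vacuum must then satisfy
\begin{equation}
|A_tn_2-\mu^*n_1|^2\ \le\ \frac{81}{64}\,\frac{a_2\,(a_4+kZ^2)}{h_t^2\alpha_L^2\alpha_R^2}\,,\qquad k=\frac{4\pi^2}{S_0}\,,
\label{master}
\end{equation}
in every direction. Absolute stability requires $\bar V\ge0$. This gives the same inequality with $k=0$ and $81/64$ replaced by 1, a condition of the familiar type \cite{CLM}.

\subsection{Constraints on the higgsino mass and the stop mixing}

Two kinds of direction will suffice. For numerical values we take $M_h=125.1$ GeV, $M_Z=91.19$ GeV and $v=246.22$ GeV. For the running couplings at the stop scale we take $m_t=150$ GeV and $g_s^2\le1.2$. With $y_t^2=h_t^2s^2=2m_t^2/v^2$, this gives
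\begin{equation}
y_t^2=0.7423\,,\qquad G=0.06858\,,\qquad k=0.10123\,,\qquad \kappa=635~{\rm GeV}^2\,.
\label{inputs}
\end{equation}

\noindent{\bf a) The higgsino mass.}
Take $n=(1,0)$ and $\alpha_L^2=\alpha_R^2=\frac12$. Then $Z=2$, $a_2=M^2+M_A^2s^2+M_Z^2c^2$ and $a_4=\frac14(h_t^2+9G)$, and eq.~(\ref{master}) becomes
\begin{equation}
|\mu|^2\le\frac{81}{64}\Big[1+\frac{9G+16k}{h_t^2}\Big]a_2\ \le\ 5.08\,(M^2+M_A^2s^2+M_Z^2c^2)\,.
\label{mu}
\end{equation}
This can be compared with two numerical results. The empirical condition $A_t^2+3\mu^2<7.5(m_L^2+m_R^2)$ of Ref.~\cite{KLS} gives $\mu^2<5M^2$ at $A_t=0$. The alignment benchmark of Ref.~\cite{bench} has $\mu=7.5$ TeV and $M\simeq2.5$ TeV. It violates eq.~(\ref{mu}) for any $M_A\le1.5$ TeV, in agreement with Ref.~\cite{HWW}.\smallskip

\noindent{\bf b) The stop mixing.}
From now on $\tb\ge2$. Take $n=(\cot\beta+\omega,1)$ with $|\omega|=\frac12$, so that $Y=X_t-\mu^*\omega$ and $|n_1|\le1$. Choose the phase of $\omega$ such that $|Y|=|X_t|+\frac12|\mu|$. Let $m_<^2=\min(m_L^2,m_R^2)$. We assign $\alpha^2=\frac34$ to the corresponding field and $\alpha^2=\frac34r$ to the other one, with $\frac14\le r\le1$.

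Three estimates are needed. First, $[\re(cn_1-sn_2)]^2\le|n_1|^2+1\le2$. Second, $|n_1|^2-1$ lies in $[-1,0]$, while $\alpha_L^2$ and $\frac13(4\alpha_R^2-\alpha_L^2)$ lie in $[0,1]$. Thus $|d_{1,2}|\le1$, and the electroweak terms in $a_4$ add up to at most $G$.

Third, $Z\le Z_0+(t+\frac12)^2$, with $t=\cot\beta\le\frac12$ and $Z_0=\frac14(7+3r)\le\frac52$. The derivative of $[Z_0+(t+\frac12)^2]^2/(1+t^2)$ has the sign of $1+(\frac74-Z_0)t+t^3$, which is positive. Evaluating at $t=\frac12$ gives $s^2Z^2\le(11+3r)^2/20$. Equation~(\ref{master}) then yields
\begin{align}
\big(|X_t|+\tfrac12|\mu|\big)^2\le{}&\frac{81}{64}\Big[2M^2+\frac{1-r}{r}\,m_<^2+\frac{M_A^2+8M_Z^2}{3r}\Big]\nonumber\\
&\times\Big[1+\frac{7r}{4}+\frac{4}{3y_t^2}\Big(G+\frac{3g_s^2}{32}(1-r)^2+\frac{k}{20}(11+3r)^2\Big)\Big]\,.
\label{X}
\end{align}

\noindent{\bf c) Heavy stops and a light Higgs sector.}
Equations~(\ref{mu}) and (\ref{X}) hold for any spectrum and have the form
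\begin{equation}
|\mu|\le B_1M\,,\qquad |X_t|+\tfrac12|\mu|\le B_2M\,.
\label{B}
\end{equation}
To obtain numbers, we consider the domain
\begin{equation}
\tb\ge2\,,\qquad m_1\ge1~{\rm TeV}\,,\qquad M_A\le0.6\,m_1\,.
\label{domain}
\end{equation}
There, one can take $B_1^2=5.08\,(1+0.36\,m_1^2/M^2)$, and $\frac13(M_A^2+8M_Z^2)\le0.1422\,m_1^2$. The choice $r=1$ gives $B_2=3.56$ for every $R$.

For split stops, a smaller $r$ does better. The result for $r=1$ implies $m_t|X_t|/M^2\le3.56\times0.15\,m_1/M$. Since $(m_2^2-m_1^2)^2=(m_L^2-m_R^2)^2+4m_t^2|X_t|^2$, we have for $R\ge2$
\begin{equation}
m_<^2/M^2\le1-\big[\tanh^2u-0.286\,(1-\tanh u)\big]^{1/2}\,.
\end{equation}
The right-hand side decreases with $R$ and is below $0.505$, $0.237$ and $0.089$ at $R=2$, 3 and 5. At these values, $m_1^2/M^2=2/5$, $1/5$ and $1/13$. The second bracket of eq.~(\ref{X}) is below $4.656$, $3.470$ and $2.930$ for $r=1$, $\frac12$ and $\frac14$. The resulting values of $B_1$ and $B_2$ are listed in Table~\ref{tab:C}.

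\section{Implications for the Higgs couplings}

\subsection{The maximal size of the remainder}

With $x=|X_t|/M$, the main term of the remainder is
\begin{equation}
|\theta\xi|=\frac{\kappa}{sc}\,\frac{|\mu|}{M}\;x\,|\hat a-\hat bx^2|\,.
\end{equation}
It vanishes at maximal mixing, $x^2=\hat a/\hat b$. We treat the two sides of this point separately.\smallskip

\noindent{\bf a) Below maximal mixing.}
The maximum of $x(\hat a-\hat bx^2)$ is $[4\hat a^3/(27\hat b)]^{1/2}$, and eq.~(\ref{ab}) gives $\hat a^3/\hat b=2u^3/(u-\tanh u)$. The series
\begin{equation}
u(15+u^2)\cosh u-(15+6u^2)\sinh u=\sum_{j~\rm odd}(j-1)(j-3)(j-5)\frac{u^j}{j!}
\end{equation}
has no negative term, so that $u-\tanh u\ge5u^3/(15+6u^2)$. Together with $|\mu|\le B_1M$, this gives $|\theta\xi|\le\kappa C_1/(sc)$, where
\begin{equation}
C_1=\frac{2\sqrt2}{3}\,B_1\sqrt{1+\tfrac25\ln^2R}\,.
\label{C1}
\end{equation}

\noindent{\bf b) Above maximal mixing.}
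Here the loop function grows with $x$, but the allowed range of $\mu$ shrinks, as $|\mu|\le2(B_2-x)M$. Hence $|\theta\xi|\le\kappa C_2/(sc)$, where
\begin{equation}
C_2=\max\Big\{\,2x\,(B_2-x)(\hat bx^2-\hat a)\ :\ (\hat a/\hat b)^{1/2}\le x\le B_2\Big\}\,.
\label{C2}
\end{equation}
We set $C_2=0$ if the interval is empty. Inside the interval the function is a product of positive linear factors. It is thus log-concave and has a single maximum, at a point $x_*$.

At fixed $B_2$, the constant $C_2$ increases with $R$. To see this, set $M=1$, so that $P=z^2+2z+\Pi$, where $\Pi=1-\tanh^2u$ decreases with $R$. By eq.~(\ref{ab}), $\hat b$ increases with $R$. The same equation gives $\hat a/\hat b=2+2\langle z\rangle$, the average being taken with the weight $z/P^2$. Now $d\langle z\rangle/d\Pi=-2\,{\rm Cov}(z,1/P)>0$, because $1/P$ is a decreasing function of $z$. Hence $\hat a/\hat b$ decreases with $R$. Both the interval in eq.~(\ref{C2}) and the factor $\hat b\,(x^2-\hat a/\hat b)$ therefore grow with $R$.\smallskip

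Finally, the second inequality in eq.~(\ref{B}) implies $|\xi|\le\frac12B_2^2M^2$. We conclude that in a long-lived vacuum, for all complex $\mu$ and $A_t$,
\begin{equation}
|\theta\xi|\le E\equiv\kappa C\,(\tb+\cot\beta)\,,\qquad
\nu|\xi|^2\le F\equiv\frac{\kappa\,\hat b\,B_2^4}{4s^4}\,,\qquad C=\max(C_1,C_2)\,.
\label{EF}
\end{equation}
A whole interval of $R$ is covered by taking $B_{1,2}$ at its lower end and the loop functions at its upper end, as in Table~\ref{tab:C}. In all its rows, $F<1.3\times10^4$ GeV$^2$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccc|cc|ccc|c|c|}\hline
$R$ & $r$ & $B_1$ & $B_2$ & $\hat a$ & $\hat b$ & $C_1$ & $x_*$ & $C_2$ & $C$ & $\tan\beta_0$\\ \hline
1--2 & 1 & 2.63 & 3.56 & 1.1552 & 0.2156 & 2.71 & 3.04 & 2.65 & 2.71 & 13.7\\
2--3 & 1/2 & 2.42 & 3.40 & 1.3733 & 0.2916 & 2.78 & 2.89 & 3.14 & 3.14 & 11.8\\
3--5 & 1/2 & 2.34 & 3.18 & 1.7436 & 0.4363 & 3.15 & 2.69 & 3.73 & 3.73 & 9.9\\
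5--10 & 1/4 & 2.29 & 2.93 & 2.3491 & 0.7021 & 3.82 & 2.47 & 4.40 & 4.40 & 8.3\\ \hline
\end{tabular}
\caption{Constants valid throughout each interval of the stop mass ratio $R$, for the inputs (\ref{inputs}) and the domain (\ref{domain}). The $B_i$ and $C_i$ are rounded up. Alignment is excluded for $2\le\tb\le\tan\beta_0$.}
\label{tab:C}
\end{table}

\subsection{Alignment without decoupling}

Exact alignment, $\rho=0$, requires $N=-\theta\xi_1$ by eq.~(\ref{proj}). This holds whether or not the observed state is the lightest one. Equation~(\ref{EF}) then gives the necessary condition
\begin{equation}
\tfrac12\sin2\beta\,(M_h^2-M_Z^2\cos2\beta)\le\kappa C\,.
\label{align}
\end{equation}
For $\tb\ge2$, the left-hand side decreases with $\beta$, since its derivative is $M_h^2\cos2\beta-M_Z^2\cos4\beta\le-\frac35M_h^2+M_Z^2<0$. At the four values $\tan\beta_0$ of Table~\ref{tab:C}, it exceeds 1733, 2006, 2379 and 2817 GeV$^2$. The corresponding values of $\kappa C$ are 1721, 1994, 2369 and 2794 GeV$^2$. Hence, \emph{in the domain (\ref{domain}), no choice of $\mu$ and $A_t$ gives both alignment and a long-lived vacuum if $\tb\le\tan\beta_0$}.

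The excluded range is wider if one asks for absolute stability. The corresponding version of eq.~(\ref{master}) gives, with $r=1$, $B_1=1.58$ and $B_2=2.49$ for every $R$. Then $C_2<1.35$ for $R\le10$, while $C_1<1.82$ for $R\le3$ and $C_1<2.64$ for $R\le10$. Top and stop loops cannot then produce alignment up to $\tb=20$ and 14, respectively.

\subsection{The decay ratio and the heavier Higgs masses}

We now bound the departure from alignment. Assume that $N>E$, as is the case for $2\le\tb\le\tan\beta_0$. If CP is conserved, we take $h$ to be the lighter CP--even state. If it is violated, we take $h$ to be the lightest neutral state and assume in addition $D'\ge2F$. For the spectra of Table~\ref{tab:C}, $M_A\ge210$ GeV is sufficient for this.

With $\varphi=\arg\xi$, the denominators in eq.~(\ref{exact}) are at least $1-\frac12\sin^2\varphi=\frac12(1+\cos^2\varphi)\ge|\cos\varphi|$. Therefore
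\begin{equation}
|e|\le E\,,\qquad 0\le f\le F\,.
\label{ef}
\end{equation}

To fix the sign of $\rho_1$, let $Q''$ be the form in $(\sigma,\zeta_1)$ obtained by minimising $Q'$ over $\zeta_2$. If CP is conserved, we simply set $\zeta_2=0$. This form is non-negative and vanishes on $(1,\rho_1\cot\beta)$, so that
\begin{equation}
Q''=K(\zeta_1-\sigma\rho_1\cot\beta)^2\,,\qquad K\ge0\,.
\end{equation}
Its value on the pair of vectors $w$ and $(1,0)$ is $-K\rho_1\eta$. The same number is obtained from $Q'(w,y)$ in eq.~(\ref{proj}), by taking for $y$ the vector with $\sigma=1$, $\zeta_1=0$ and $Q'(w',y)=0$. The result is $-(N+e)$. Hence
\begin{equation}
K\rho_1\,(1-\rho_1\cot^2\beta)=N+e>0\,,
\label{K}
\end{equation}
which forces $\rho_1>0$ and $0<\eta<1$. Inserting this and eq.~(\ref{ef}) in eq.~(\ref{exact}), we arrive at our main result,
\begin{equation}
\boxed{\ \frac{N-E}{D}\ \le\ \re\,\frac{c_\tau}{c_V}-1\ \le\ \frac{N+E}{D-F}\ }
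\label{main}
\end{equation}
Here $D>0$ follows from the argument, and the upper bound applies when $D>F$. The interval contains the $h$MSSM value $N/D$. It is now established for every long-lived stop sector in the stated range, with no expansion in $M_Z/M_A$.

The other observables of the neutral sector are controlled in the same way. If CP is conserved, the trace of $Q''$ is $M_H^2-M_h^2$, and eqs.~(\ref{exact}) and (\ref{K}) give
\begin{equation}
M_H^2=M_h^2+(D-f+e\cot^2\beta)\,\frac{1+\rho^2\cot^2\beta}{1-\rho\cot^2\beta}\,.
\end{equation}
This is the $h$MSSM formula for $e=f=0$, with corrections limited by eqs.~(\ref{ef}) and (\ref{main}).

If CP is violated, eq.~(\ref{proj}) bounds the pseudoscalar coupling by $|\rho_2|\le(E+F\rho_1)/(D'-F)$. Moreover $\delta\ge M_h^2-M_Z^2\cos^22\beta>0$, since $h$ is the lightest state. On the plane $\sigma=0$ one then has $Q\ge(M_A^2-F-2E\cot^2\beta)|\zeta|^2$. By the min--max principle, both heavier neutral bosons have squared masses of at least $M_A^2-F-2E\cot^2\beta$.

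Suppose now that a measurement gives $D_{\tau\tau}\le(1+\varepsilon)^2$ with $\varepsilon>0$. Then $\rho_1\le\varepsilon$, and eq.~(\ref{main}) implies
\begin{equation}
M_A^2\ \ge\ M_h^2-2M_Z^2\cos^2\beta+\frac{M_h^2-M_Z^2\cos2\beta-\kappa C(\tb+\cot\beta)}{\varepsilon}\,.
\label{MA}
\end{equation}
Table~\ref{tab:MA} shows this limit for two illustrative values of $\varepsilon$; it is not a fit to the data. The right-hand side is concave in $\tb$, so that between two columns the limit is at least the smaller entry. The entries for $R\le2$ and $R\le10$ are all below 600 GeV. They thus hold trivially if $M_A>0.6\,m_1$, and this restriction can be dropped. For example, take $m_1\ge1$ TeV, $R\le2$ and $2\le\tb\le7$. Then $\varepsilon=5\%$ implies $M_A\ge490$ GeV for all $\mu$ and $A_t$, a region where the alignment solution would otherwise prevent any such limit.

\begin{table}[ht]
\centering
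\begin{tabular}{|l|ccccc|ccccc|}\hline
 & \multicolumn{5}{c|}{$\varepsilon=10\%$} & \multicolumn{5}{c|}{$\varepsilon=5\%$}\\
$\tb$ & 2 & 3 & 5 & 7 & 10 & 2 & 3 & 5 & 7 & 10\\ \hline
$h$MSSM ($C=0$) & 467 & 486 & 498 & 501 & 503 & 652 & 678 & 693 & 698 & 701\\
any $\mu,A_t$; $R\le2$ & 419 & 423 & 398 & 358 & 282 & 582 & 587 & 550 & 492 & 379\\
any $\mu,A_t$; $R\le10$ & 385 & 379 & 320 & 228 & -- & 534 & 523 & 436 & 298 & --\\ \hline
\end{tabular}
\caption{Lower limits on $M_A$ in GeV from eq.~(\ref{MA}), for a long-lived vacuum and $m_1\ge1$ TeV. With CP violation, they apply under the assumption $M_A\ge210$ GeV.}
\label{tab:MA}
\end{table}

\section{Perspectives for Higgs and supersymmetry searches}

The terms that spoil the $h$MSSM come from the same trilinear Higgs--stop interactions that destabilise the electroweak vacuum. We have turned this connection into an inequality. The assumption that these terms are small can then be replaced by the requirement that the vacuum has survived. Beyond the domain (\ref{domain}), or for $R>10$, the constant $C$ is obtained directly from eqs.~(\ref{mu}), (\ref{X}), (\ref{C1}) and (\ref{C2}). We do not claim that its values are optimal, as further directions in eq.~(\ref{master}) may lower them.

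The inequalities are strict at the order at which they were derived, but they are not all-order statements. We have left out electroweak, sbottom and stau loops, the momentum dependence of the self-energies and the loop corrections to the bounce. The two-loop QCD corrections to the alignment condition are sizeable \cite{HHS}. They are included only through the use of the running top mass at the stop scale, and one should keep in mind that $\kappa\propto m_t^4$.

Any omitted correction to the CP--even mass matrix enters the alignment condition through $N\to N-\Delta{\cal M}_{11}^2-\tb\,\Delta{\cal M}_{12}^2$, as is seen by projecting it on $w$. The values of $\tan\beta_0$ will move accordingly. Well below them there is a wide margin. At $\tb=6$ and $R\le3$, one has $N\simeq23\,500$ GeV$^2$ and $E\simeq12\,300$ GeV$^2$, so the omitted terms would have to be almost as large as the bound itself to restore alignment. The threshold corrections $\Delta_f$ to the $\tau$ and $b$ Yukawa couplings \cite{deltab} do not create new alignment solutions. For real parameters they multiply $c_f/c_V-1$ by $(1-\Delta_f\cot^2\beta)/(1+\Delta_f)$, which amounts to rescaling $\varepsilon$ in eq.~(\ref{MA}).

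For $\tb$ above $\tan\beta_0$, our argument gives no useful lower limit on $M_A$. This is the region in which the direct $H/A\to\tau\tau$ searches are most sensitive. In the $M_h^{125}$ benchmark, they exclude $\tb>8$ even at $M_A=1$ TeV \cite{tautau}. A two-loop version of eq.~(\ref{EF}), combined with a benchmark-independent treatment of these searches, is the natural next step towards a limit on the heavier Higgs masses at all $\tb$.

\end{document}
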